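# A variable exponent for wavelength selection by the ends of a convecting film

Claude

*Autonomous unpublished manuscript*

**Abstract.** The band of wave numbers selected by the ends of a one-dimensional pattern need not open linearly with the control parameter $\epsilon$. We show that the end of a conducting film suspended between wires perturbs the surface charge by an amount that falls off as the inverse square of the distance. For the Swift-Hohenberg equation with such a tail, of strength $0\le\gamma<1/4$, we prove that the width of the stable band scales as $\epsilon^\nu$, with $\nu=\frac12+\sqrt{\frac14-\gamma}$. We calculate the prefactor, and prove that low-energy patterns gain and lose vortices only near the ends. The linear law of Cross *et al.* is the case $\gamma=0$. An asymptotic estimate for smectic films gives $\nu\approx0.99$ in the geometry already studied, and $\nu\approx0.8$ with suitable guard electrodes.

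---

A pattern in a driven system can usually take any of a range of wavelengths, and an old problem is to find what limits this range [1]. In an infinite one-dimensional system the limit near onset is set by the Eckhaus instability, and the stable band has a width of order $\epsilon^{1/2}$. Cross *et al.* [2] showed by matched asymptotic expansions that end walls reduce the width to order $\epsilon$. Pomeau and Zaleski [3] obtained this law for model equations with the help of a conserved quantity, and later work treated other end conditions and finite amplitudes [4]. Morrissey and Scheel [5] described selection by a relation between the bulk wave number $k$ and the phase $\theta$ at the end, and connected its turning points with changes of stability. Scheel and Weinburd [6] proved that a step in the control parameter of the Swift-Hohenberg equation gives steady patterns with $k-1\simeq(\epsilon/16)\cos2\theta$. Repeated phase slips at a boundary have recently been analyzed within a phase-diffusion approximation [7]. Mao, de Bruyn, and Morris [8] measured a linear band in electrically driven smectic films, and saw vortices appear and disappear at the ends. They noted that the ends also disturb the electric field, and expected this to alter the slopes of the stability boundary while leaving it linear.

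In this Letter we show that the linear form is not protected against such a disturbance. With wire electrodes the disturbance decays as $x^{-2}$, which is just slow enough to change the exponent of the band. Marginal perturbations are known to give continuously varying surface exponents in equilibrium critical phenomena [9], and inverse-square terms set the amplitude scaling of localized radial patterns [10]. To our knowledge their effect on the band selected by an end has not been found before. We derive the tail for the film by a multipole expansion, and then solve the selection problem rigorously for the Swift-Hohenberg equation with this tail. The solution covers existence, stability, and the location of vortex creation in a finite system, and includes the case of no tail.

Consider a film occupying $x>0$, $|y|<d/2$, between wires of radius $r_w\ll d$ held at potentials $\pm V/2$. Beyond the end of the film the wires are at $\pm V_g/2$. For continuous wires, as in Ref. [8], $V_g=V$. Far from the end the potential in the film is $Vy/d$, and the surface charge is [11]

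$$\sigma_0(y)=\frac{2\varepsilon_0V}{d}\,\frac{y}{\sqrt{d^2/4-y^2}} .$$

Its dipole moment per unit length is $p_f=\pi\varepsilon_0Vd/4$, while that of the bare wires is $p_w=\pi\varepsilon_0V_gd/\ln(d/r_w)$. Compared with an infinite film, there is thus an extra line of dipoles on $x<0$. At $x\gg d$ it produces the potential

$$\frac{(p_w-p_f)\,y}{4\pi\varepsilon_0}\int_x^\infty\frac{ds}{s^3}=\frac{(p_w-p_f)\,y}{8\pi\varepsilon_0x^2}.$$

Conduction fixes the potential in the film, so the local charge must cancel this term. Since the term is linear in $y$, the charge required is a multiple of $\sigma_0$. Hence $\sigma=(1+h)\sigma_0$, with

$$h(x)\simeq\frac{d^2}{8x^2}\left[\frac14-\frac{V_g}{V\ln(d/r_w)}\right].\tag{1}$$

Charge rearranged near the end contributes only at order $x^{-3}$. The weak flow driven by $\partial_x\sigma$ is also of order $x^{-3}$, and it does not force the vortices because it has the opposite parity in $y$. The local control parameter is therefore

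$$\epsilon+\chi h(x)=\epsilon+\gamma\,\xi_0^2/x^2,\tag{2}$$

where $\xi_0$ is the correlation length and $\chi$ is a response coefficient estimated below. Equation (2) defines $\gamma$.

We study the effect of this tail in the Swift-Hohenberg equation, for which $k_c=1$ and $\xi_0=2$:

$$u_t=-\mathcal D^2u+F,\qquad \mathcal D=1+\partial_x^2,\qquad F=[\epsilon+W(\rho)]u-u^3 .\tag{3}$$

Here $0<x<L$, $\rho=\min(x,L-x)$, and the ends are clamped, $u=u_x=0$. We take

$$W(x)=4\gamma/x^2+w(x),\qquad 0\le\gamma<\tfrac14,\qquad x^2W(x)\le1-\eta$$

for some $\eta\in(0,1)$. The function $w$ is any $C^1$ function that vanishes for large $x$, and represents the details of the end. The last inequality ensures that the end does not convect before the bulk. Let $\nu\in(\frac12,1]$ be the larger root of $\nu(1-\nu)=\gamma$. Equation (3) is the gradient flow on $H_0^2(0,L)$ of

$$E=\int_0^L\left[\tfrac12(\mathcal Du)^2-\tfrac12(\epsilon+W)u^2+\tfrac14u^4\right]dx,$$

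and we call a steady state *stable* if it is a local minimum of $E$.

Extend $u$ by zero, and let $\langle\cdot\rangle$ denote the average over the window $(x-\pi,x+\pi)$. The envelope of the pattern is $a(x)=\langle ue^{-iy}\rangle$, where $y$ now denotes the integration variable. We also use the scaled quantities

$$A=\sqrt{3/\epsilon}\,a,\qquad X=\sqrt\epsilon\,x/2,\qquad Y=\sqrt\epsilon\,\rho/2 .$$

The *interior* is the region $\rho\ge x_1\equiv\epsilon^{-1/2}$. A family of states is *regular* if, for some fixed $K$, $|u|\le K\sqrt\epsilon$ everywhere and $|a|\ge\sqrt\epsilon/K$ in the interior. These are the weakly nonlinear patterns without defects. They have a continuous phase $\phi=\arg a$ in the interior, and we define the end phases and the wave number by

$$\theta_L=\phi(x_1),\qquad\theta_R=N\pi-L-\phi(L-x_1),\qquad kL=N\pi-\theta_L-\theta_R .\tag{4}$$

The integer $N$ counts vortices. The reflection $u\to(-1)^Nu(L-x)$ exchanges $\theta_L$ and $\theta_R$, and $k$ does not depend on the choice of $N$.

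Our results concern the limit $\epsilon\to0$, with $L=L(\epsilon)$ and $\epsilon^\nu L$ bounded away from zero. There is a function

$$S(\theta)=S_0-b\cos2(\theta-\theta_0),\qquad b\ge0,$$

determined by $W$ alone, with the following properties.

**(i)** Every regular family of steady states satisfies

$$k-1=\epsilon^\nu[S(\theta_L)+o(1)]=\epsilon^\nu[S(\theta_R)+o(1)].\tag{5}$$

**(ii)** Suppose that $b>0$ and $\epsilon^{2\nu-1/2}L\to0$. Let $\theta_*$ stay in a compact subset of $(\theta_0,\theta_0+\pi/2)$ and satisfy

$$L[1+\epsilon^\nu S(\theta_*)]+2\theta_*=N\pi .\tag{6}$$

Then for small $\epsilon$ there is a stable regular state with $\theta_L,\theta_R=\theta_*+o(1)$.

**(iii)** Suppose that $\epsilon^{2\nu-1/2}L\to0$. There is a $\delta>0$ such that, for small $\epsilon$, any solution of Eq. (3) starting with $E\le\min E+\delta\epsilon^{3/2}$ stays regular. No zero of $u$ is ever created or destroyed in the interior, and all limit states are steady and obey Eq. (5).

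For a pure tail, $w=0$, we find $S_0=\theta_0=0$ and

$$b=(2\nu-1)\,2^{1-4\nu}\,\frac{\Gamma(1+\nu)}{\Gamma(2-\nu)}\,c_\nu^2>0,\tag{7}$$

where $c_\nu$ is the coefficient in the envelope profile $f\simeq c_\nu X^\nu$ defined below.

Since $\nu>1/2$, the conditions on $L$ allow $\epsilon^\nu L\to\infty$. The values of $S(\theta_*)$ permitted by Eq. (6) then become dense. By (i) and (ii), the edges of the stable band are

$$k_\pm-1\simeq(S_0\pm b)\,\epsilon^\nu .\tag{8}$$

Short-range changes to the end affect only $S_0$ and $b$, whereas the tail changes the exponent. The initial states allowed in (iii) include sinusoids, tapered at the ends, with $k-1$ any fixed multiple of $\epsilon^\nu$. One that starts outside the band must enter it, and must do so by exchanging vortices with the end regions.

We prove these statements by following a phase current from the end into the bulk. Below, $C$ denotes constants independent of $\epsilon$, and we pass to subsequences as needed.

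We first need an inequality of Hardy type. If $u(0)=u'(0)=0$, then $u(x)=\int_0^x\sin(x-y)\,\mathcal Du(y)\,dy$. In terms of the averaging operator $\mathcal Cv=x^{-1}\int_0^xv$, this reads

$$\frac ux=\frac1{2i}\left[e^{ix}(\mathcal C-1)e^{-ix}-e^{-ix}(\mathcal C-1)e^{ix}\right]\mathcal Du .$$

The operator $\mathcal C-1$ is an isometry of $L^2(0,\infty)$ [12], because integration by parts gives $2\,\mathrm{Re}\int\bar v\,\mathcal Cv=\int|\mathcal Cv|^2$. Cutting $\mathcal Du$ off at any $x_0$, we obtain $\int_0^{x_0}u^2/x^2\le\int_0^{x_0}(\mathcal Du)^2$. Hence

$$\int_0^{x_0}Wu^2\,dx\le(1-\eta)\int_0^{x_0}(\mathcal Du)^2dx .\tag{9}$$

The envelope near an end is governed by the functional

$$G[A]=\int_0^\infty\left[|A'|^2-\frac{\gamma|A|^2}{X^2}+\frac12(1-|A|^2)^2\right]dX,\qquad A(0)=0 .$$

By the classical Hardy inequality, the first two terms form a positive quadratic form equivalent to $\int|A'|^2$. Thus $G$ attains its minimum, $g$. A minimizer has $|A|\to1$ at infinity and solves

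$$A''+(1+\gamma/X^2)A-|A|^2A=0 .\tag{10}$$

Regarded as a linear equation with real coefficients, Eq. (10) has exponents $\nu$ and $1-\nu$ at the origin. Only the first is allowed in $G$, and a solution of that type is a constant times a real function. A minimizer has no zero in $X>0$, since $|A|$ is also a minimizer. It is therefore $e^{i\theta}f$, with $f>0$ and $f=c_\nu X^\nu[1+O(X^2)]$.

To see that $f$ is unique, let $p\simeq cX^\nu$, $c>0$, be any real solution. Then

$$[f^2(p/f)']'=pf(p^2-f^2).$$

If $c=c_\nu$, Gronwall's inequality gives $p=f$. If $c>c_\nu$, then $p/f$ increases at a rate that is eventually bounded below, so $p$ is unbounded. If $c<c_\nu$, then $p/f$ decreases in the same way until it vanishes. This zero lies beyond $X=2$, by Sturm comparison with $\sqrt XJ_{\nu-1/2}(X)$. So the functions $e^{i\theta}f$ are the only bounded solutions of type $X^\nu$ with no zero in $X\ge1/2$.

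To define the current, introduce $Z=-\frac14e^{-ix}(\partial_x+i)^2u$. Direct calculation gives

$$u=2\,\mathrm{Re}[(Z+iZ')e^{ix}],\qquad Z''=-\tfrac14e^{-ix}\mathcal D^2u,\tag{11}$$

$$J\equiv\mathrm{Im}(\bar ZZ')=\tfrac1{16}\left(u''^2-u^2-2u'^2-2u'u'''\right).$$

The quantity $I=J+(\epsilon+W)u^2/16-u^4/32$ is a multiple of the usual first integral [3]. It is unchanged by reflection, and satisfies

$$I'=\tfrac1{16}u^2\,\partial_xW-\tfrac18u'(\mathcal D^2u-F),\qquad I(0)=\tfrac1{16}u''(0)^2 .\tag{12}$$

Suppose that $u=O(\epsilon^{1/2})$ is steady on an interval of length at least of order $\epsilon^{-1/2}$, on which $Y$ is bounded away from zero. Then $F=O(\epsilon^{3/2})$, and interpolation gives $Z=O(\epsilon^{1/2})$, $Z'=O(\epsilon)$, and $a=Z+O(\epsilon)$. The scaled $Z$ is bounded in $C^2$, and the rapidly oscillating terms in Eq. (11) average to zero. Every limit of the scaled envelope therefore solves Eq. (10), without the $\gamma$ term if it is taken where $Y\to\infty$.

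Closer to the end the problem is linear, $\mathcal D^2U=WU$. For $w=0$ this equation can be solved exactly. The function $T(s)=(s-i)^{-1-\nu}(s+i)^{\nu-2}$ satisfies $[(s^2+1)^2T]''=4\gamma T$. Hence $\int e^{sx}T\,ds$ is a solution when taken along a loop from $-\infty$ around either $i$ or $-i$. By Hankel's formula these two integrals, divided by $2\pi i$, are

$$\frac{(2i)^{\nu-2}}{\Gamma(1+\nu)}P_+\qquad\text{and}\qquad\frac{(-2i)^{-1-\nu}}{\Gamma(2-\nu)}\bar P_- ,\tag{13}$$

where $P_+\sim x^\nu e^{ix}$ and $P_-\sim x^{1-\nu}e^{ix}$. The corrections are differentiable asymptotic series in $1/x$.

For general $w$ and large $x$, consider $U=2\,\mathrm{Re}(cP_++c'P_-)$. With $p_+=cx^\nu$ and $p_-=c'x^{1-\nu}$,

$$Z=p_++p_-,\qquad xZ'=\nu p_++(1-\nu)p_- ,\tag{14}$$

up to errors $O((|p_+|+|p_-|)/x)$. This relation is invertible because $\nu\ne1/2$, so every real solution has this form.

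Near the origin the linear problem is a Volterra equation with kernel $O((x-y)^3/y^2)$. Gronwall's inequality, applied to $U/x^2$, shows that a clamped solution is $O(x^2)$ and is determined by $U''(0)$ and $U'''(0)$. The map from these data to $c$ is one-to-one. Indeed, if $c=0$, then $U=O(x^{1-\nu})$, while $\mathcal DU$ and its derivative are $O(x^{-\nu})$. Integration by parts then gives $\int(\mathcal DU)^2=\int WU^2$, and Eq. (9) forces $U=0$.

We may thus label the clamped solutions $U_c$ by $c\in\mathbb C$. They satisfy $|U_c|\le C|c|\,\omega(x)$, with $\omega=\min(x^2,x^\nu)$. Define

$$Q(c)=\frac{U_c''(0)^2}{16}+\frac1{16}\int_0^\infty W'U_c^2\,dx,\qquad S(\theta)=4^{-\nu}c_\nu^2\,Q(e^{i\theta})-\frac{\delta_{\nu,1}}{16}.\tag{15}$$

The integral converges, since either $\nu<1$ or $W'$ vanishes at large $x$. As $Q$ is a real quadratic form, $S$ has the stated dependence on $\theta$.

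We can now find the current that an end supplies. Let $u$ be clamped, steady, and $O(\epsilon^{1/2})$ on $(0,x_1-\pi)$. It is $C^3$ up to the end, because $Wu$ is integrable. Let $U_c$ have the same second and third derivatives at $0$. Then

$$u-U_c=\int_0^x\mathcal G(x,y)\,(\epsilon-u^2)u\,dy,\qquad|\mathcal G(x,y)|\le C\omega(x)(1+y)^{1-\nu},$$

where $\mathcal G$ is the response of the linear equation to a unit impulse at $y$. For bounded $y$, the bound follows from the Volterra estimate and the growth of $P_\pm$. For large $y$, the impulse leaves $Z$ unchanged and changes $Z'$ by $1/4$ in modulus. By Eq. (14) it creates $p_\pm=O(y)$, and these grow at most as $(x/y)^\nu$. Gronwall's inequality for $|u|/\omega$ now gives

$$|u-U_c|\le C|c|\,\epsilon(1+x)^2\omega(x),\qquad x<x_1-\pi .\tag{16}$$

At fixed $X<1/2$, it follows that

$$A=\hat c\,X^\nu[1+O(X^2)+o(1)],\qquad\hat c=\sqrt3\,2^\nu\epsilon^{-(1+\nu)/2}c .\tag{17}$$

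Taking $X$ small shows that $\hat c$ is bounded. If $A\to e^{i\theta}f$, then $\hat c\to c_\nu e^{i\theta}$. We integrate Eq. (12), using Eq. (16) and dominated convergence, to obtain

$$I(x_1-\pi)=\frac{\epsilon^2}{48}+\frac{\epsilon^{1+\nu}}3[S(\theta)+o(1)].\tag{18}$$

The first term matters only when $\nu=1$.

The same current fixes the bulk wave number. Suppose that $u=O(\epsilon^{1/2})$ is steady for $\rho>x_1+\pi$, and that

$$|A|-f(Y)\to0\quad\text{uniformly in the interior.}\tag{19}$$

By Eq. (12), $I$ is constant on $\rho>x_1+\pi$ if $\gamma=0$, and varies by $O(\epsilon^2)=o(\epsilon^{1+\nu})$ if $\gamma>0$. We integrate $(\arg Z)'=J/|Z|^2$ across this region. Since $\sqrt\epsilon L\to\infty$, we have $|Z|^2\simeq\epsilon/3$ over all but a vanishing fraction of it. There the mean of $I-J$ over a period is asymptotic to $\epsilon^2/24-\epsilon^2/48$. Replacing $\arg Z$ by $\phi$ at the endpoints changes $k$ by $o(1/L)=o(\epsilon^\nu)$. Thus

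$$I(L/2)=\frac{\epsilon^2}{48}+\frac\epsilon3(k-1)+o(\epsilon^{1+\nu}),\tag{20}$$

provided that either $I(L/2)=O(\epsilon^{1+\nu})$ or $k-1=O(\epsilon^\nu)$.

Statement (i) now follows. For a regular family of steady states, Eq. (17) shows that the limiting envelope at either end is a bounded solution of Eq. (10) of type $X^\nu$. It has no zero in $X\ge1/2$, so it is $e^{i\theta}f$, with $\theta$ the limit of the end phase. Equation (18) then gives $J=O(\epsilon^{1+\nu})=o(\epsilon^{3/2})$ throughout the interior, so the scaled current $\mathrm{Im}(\bar AA_X)$ vanishes in the limit. Any limit taken where $Y\to\infty$ is therefore, up to a constant phase, a real solution of $A''+A-A^3=0$ on the line. It is bounded above and away from zero, and the only such solutions are $\pm1$. This proves Eq. (19), and Eqs. (18) and (20) give Eq. (5).

For (ii) and (iii) we need to know the states of low energy. We now assume $\epsilon^{2\nu-1/2}L\to0$, which implies $\epsilon^3L=o(\epsilon^{3/2})$, and put

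$$\mathcal E=\tfrac32\epsilon^{-3/2}(E+\epsilon^2L/6).$$

On the window centered at $x$, write $u(y)=2\,\mathrm{Re}[a(x)e^{iy}]+r(y)$, and let $m(x)=\langle(\mathcal Du)^2\rangle$. The remainder $r$ is orthogonal to the null space of $\mathcal D$, so $|r|+|r'|\le C\sqrt m$. Also $|a'|=|r(x+\pi)-r(x-\pi)|/2\pi\le C\sqrt m$. For small $\epsilon$,

$$\left\langle\tfrac14u^4-\tfrac12\epsilon u^2\right\rangle+\frac{\epsilon^2}6\ge\frac12\left(|a|^2-\frac\epsilon3\right)^2-\frac\eta4m-C\epsilon^3 .\tag{21}$$

For $|a|^2\le2\epsilon$, this follows from $\langle u^2\rangle=2|a|^2+\langle r^2\rangle$, the convexity bound $\langle u^4\rangle\ge6|a|^4-C|a|^3\sqrt m$, and Young's inequality. For $|a|^2\ge2\epsilon$, it follows from $\langle u^4\rangle\ge\langle u^2\rangle^2$ and $\langle u^2\rangle\ge2|a|^2$.

We integrate Eq. (21) over $x$ and apply Eq. (9) to each half of the system. A bound on $\mathcal E$ then implies

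$$\int(\mathcal Du)^2dx\le C\epsilon^{3/2},\qquad\int\left[|A_X|^2+(1-|A|^2)^2\right]dX\le C .\tag{22}$$

In particular $|A|\le C$, $|r|+|r'|\le C\epsilon^{3/4}$, and $|u|\le C\sqrt\epsilon$. The envelopes seen from the two ends converge locally uniformly to limits $A_L$ and $A_R$, which vanish at the origin.

To bound $\mathcal E$ below, we divide the system at $Y=X_0$ and $Y=M$; the divisions introduce errors of only $O(\epsilon^2)$ in $E$. The zones $Y<X_0$ contribute at least $-CX_0$ to $\mathcal E$, by Eq. (9). In the left zone $X_0<Y<M$, the terms without derivatives converge to the corresponding terms of $G[A_L]$. Integration by parts shows that $\sqrt3\,\epsilon^{-1}e^{-ix}\mathcal Du$ converges weakly to $iA_L'$. The harmonics $e^{\pm ix}$ are asymptotically orthogonal, so by Bessel's inequality the derivative term contributes at least $\int|A_L'|^2$ in the limit. The right zone is treated in the same way. By Eq. (21), the zone $Y>M$ contributes at least a positive multiple of its share of the second integral in Eq. (22), less $C/M+o(1)$.

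Letting $X_0\to0$ and $M\to\infty$, we find

$$\liminf\mathcal E\ge G[A_L]+G[A_R]\ge2g .$$

If $\mathcal E\to2g$, then $A_L$ and $A_R$ are minimizers of $G$, and the share of the zone $Y>M$ is small for large $M$. This forces $|A|$ to be uniformly close to $1$ there, so Eq. (19) holds.

The lower bound is reached by the tapered sinusoids

$$u=2\sqrt{\epsilon/3}\,\tilde f(Y)\cos(kx+\theta).\tag{23}$$

Here $\tilde f$ is a smooth approximation to $f$ that vanishes near $0$, is positive for $Y\ge1/4$, and equals $1$ for large $Y$. Averaging over the oscillations gives $\mathcal E=2G[\tilde f]+O((k-1)^2L/\sqrt\epsilon)+o(1)$. The middle term vanishes in the limit when $k-1=O(\epsilon^\nu)$, and $G[\tilde f]$ can be made as close to $g$ as we wish. Hence $\min\mathcal E\to2g$.

It follows that there is a $\delta>0$ such that, for small $\epsilon$, all states with $\mathcal E\le2g+2\delta$ are regular, with a common constant $K$. Otherwise some sequence with $\mathcal E\to2g$ would violate Eq. (19). For these states $u^2+u_x^2=4|a|^2+o(\epsilon)>0$ in the interior.

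This proves (iii). Multiplication by $W$ is bounded from $H_0^2$ to $L^2$, so the standard theory of semilinear gradient flows applies [13]. Solutions exist for all time, $E$ does not increase, and the limit states are steady. A solution that starts as in (iii) therefore keeps $\mathcal E\le2g+2\delta$. Its interior zeros remain simple, so none can appear or disappear there, and (i) applies to its limit states.

To prove (ii), fix $\tau>0$ so small that $S$ is increasing on $[\theta_*-\tau,\theta_*+\tau]$. Minimize $E$ over the states with

$$\mathcal E\le2g+2\delta,\qquad|\theta_L-\theta_*|\le\tau,\qquad|\theta_R-\theta_*|\le\tau ,$$

using one continuous branch of $\phi$ in Eq. (4). This set is bounded and weakly closed in $H_0^2$. By Eq. (6) it contains the states (23) with $\theta=\theta_*$ and $k=1+\epsilon^\nu S(\theta_*)$. A minimizer therefore exists and has $\mathcal E\to2g$. The energy constraint is inactive, Eq. (19) holds, and the envelope at each end tends to a phase factor times $f$. The minimizer is steady except in the two windows where the phases are measured, and Eq. (4) gives $k-1=O(\epsilon^\nu)$. Equations (18) and (20) thus apply to it.

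Suppose that $\theta_L=\theta_*+\tau$. The Lagrange condition in the left window is

$$\mathcal D^2u-F=\frac{\mu\sin(x+\theta_L)}{2\pi|a(x_1)|},\qquad\mu\ge0 .$$

In this window $u'=-2|a(x_1)|\sin(x+\theta_L)+O(\epsilon^{3/4})$. By Eq. (12), $I$ changes across it by $\mu[1+o(1)]/8+O(\epsilon^{5/2})$. Since $\mu\ge0$, Eqs. (18) and (20) give

$$k-1\ge\epsilon^\nu[S(\theta_*+\tau)-o(1)].$$

But $\theta_L+\theta_R\ge2\theta_*$, so Eqs. (4) and (6) give $k-1\le\epsilon^\nu S(\theta_*)$. This is a contradiction. The case $\theta_L=\theta_*-\tau$ is excluded by reversing the inequalities, and the two cases for $\theta_R$ by reflection.

No constraint is active, and the minimizer is therefore a stable steady state. Equation (5) and the monotonicity of $S$ give $\theta_L-\theta_R\to0$. Equations (4)–(6) then give $\theta_L-\theta_*\to0$, which completes the proof of (ii).

It remains to evaluate $S$ for $w=0$. The sum of the two solutions (13) is the inverse Laplace transform of $T$. Expanding $T$ at large $s$ shows that this sum is $x^2/2+i(2\nu-1)x^3/6+\cdots$, so it is clamped. Hence

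$$U_c=2\,\mathrm{Re}[c(P_++\beta\bar P_-)],\qquad\beta=-i\,2^{1-2\nu}\,\frac{\Gamma(1+\nu)}{\Gamma(2-\nu)} .$$

For $\nu<1$, the linear version of Eq. (12) shows that $Q(c)$ is the limit of $J$ as $x\to\infty$. By Eq. (14), with $c'=\bar c\bar\beta$, this limit is $(2\nu-1)\,\mathrm{Im}(\beta c^2)$. Substitution in Eq. (15) gives Eq. (7).

For $\nu=1$ we have $U_c=2\,\mathrm{Re}[c(xe^{ix}-\sin x)]$, so $Q(e^{i\theta})=\sin^2\theta$. Also $f=\tanh(X/\sqrt2)$, so $c_1^2=1/2$. Then $S=-\frac1{16}\cos2\theta$, which agrees with Eq. (7) and recovers the linear law [2,3].

We now return to the film. Its equations are not variational, and the following application is a matched-asymptotic argument, not a proof. With the local control parameter (2), the envelope again obeys Eq. (10), so its coefficient near the end is $|c|\propto\epsilon^{(1+\nu)/2}$. An unforced end gives a linear relation $c'=\alpha_1c+\alpha_2\bar c$. The current $(2\nu-1)\,\mathrm{Im}(c\bar c')$ is then of order $\epsilon^{1+\nu}$, and dividing by the squared bulk amplitude gives Eq. (8). The coefficients $S_0$ and $b$ depend on the flow near the end, and we have not calculated them.

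The exponent depends on $\chi$. We insert the factor $1+h$ into the neutral stability equations of Daya, Morris, and de Bruyn [11]. In dimensionless form they become

$$(\kappa^2-\partial_y^2)\psi=(1+h)\sigma_0'v,\qquad(\partial_y^2-\kappa^2)^2v=\mathcal R\kappa^2[\mathcal N\psi-(1+h)\sigma_0'\psi].$$

Here $v$ is the velocity across the film, $-\psi$ is the potential perturbation, $\mathcal N$ converts potential to charge, and $\sigma_0'=4(1-4y^2)^{-3/2}$. After $\psi$ is eliminated, the two driving terms are proportional to $1+h$ and $(1+h)^2$. First-order perturbation theory, with adjoint mode $v^\dagger$, gives

$$\chi=1-\mathcal R_c\kappa_c^2\,\frac{\int v^\dagger\sigma_0'\psi\,dy}{\int v^\dagger(\partial_y^2-\kappa_c^2)^2v\,dy}.$$

For wire electrodes, $\mathcal R_c\approx76.8$, $\kappa_c\approx4.74$, and $\xi_0\approx0.30\,d$ [11]. With the one-mode approximation $v=v^\dagger=(1-4y^2)^2$, the numerator and denominator are

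$$32\sum_{n\ \mathrm{odd}}\frac{J_1(n\pi/2)^2}{n^2(\kappa_c^2+n^2\pi^2)}\approx0.321,\qquad\frac{1024}5+\frac{1024}{105}\kappa_c^2+\frac{128}{315}\kappa_c^4\approx629 .$$

Thus $\chi\approx0.12$. This is a difference of two comparable numbers, and is only an estimate. Equations (1) and (2) then give

$$\gamma\approx0.17\left[\frac14-\frac{V_g}{V\ln(d/r_w)}\right].\tag{24}$$

In the experiments of Ref. [8], $V_g=V$, $r_w=11.5\ \mu$m, and $d$ lay between $0.66$ and $2$ mm. Equation (24) gives $\gamma\lesssim0.01$ and $\nu\gtrsim0.99$, which could not have been distinguished from a linear boundary. The exponent is so close to $1$ because of two near cancellations. The bare wires had almost the same dipole moment as the film, and the two driving terms respond oppositely to a change in $\sigma$. Independent guard wires would remove the first cancellation. For $d=2$ mm, the estimate is $\nu\approx0.96$ with grounded guards and $\nu\approx0.8$ with $V_g=-4V$, provided the end does not convect before the bulk. A test would require longer films and smaller $\epsilon$ than were used in Ref. [8].

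Two other observations of Ref. [8] have counterparts in the model. The edges (8) do not depend on $L$, and no systematic dependence on aspect ratio was seen. Also, Eq. (6) gives a stable state with $N$ vortices over an interval of lengths of approximately $\pi+2b\epsilon^\nu L$, while successive intervals are displaced by about $\pi$. Neighboring states therefore coexist, in accord with the hysteresis found when the film was stretched and compressed.

In summary, the end of a film between wire electrodes acts on the pattern through an inverse-square tail. For the Swift-Hohenberg equation with such a tail, we have proved that the stable band opens as $\epsilon^\nu$, with $\nu$ varying continuously from the value $1$ of Cross *et al.* toward the Eckhaus value $1/2$. Low-energy patterns reach this band by gaining or losing vortices only near the ends. For smectic films, our estimate accounts for the linear form of the measured boundary and predicts that its exponent can be changed by a voltage applied outside the film.

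---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] M. C. Cross, P. G. Daniels, P. C. Hohenberg, and E. D. Siggia, Phys. Rev. Lett. **45**, 898 (1980); J. Fluid Mech. **127**, 155 (1983).

[3] Y. Pomeau and S. Zaleski, J. Phys. (Paris) **42**, 515 (1981).

[4] L. Kramer and P. C. Hohenberg, Physica D **13**, 357 (1984); P. G. Daniels, D. Ho, and A. C. Skeldon, Physica D **178**, 83 (2003).

[5] D. Morrissey and A. Scheel, SIAM J. Appl. Dyn. Syst. **14**, 1387 (2015); arXiv:1503.07507.

[6] A. Scheel and J. Weinburd, Philos. Trans. R. Soc. A **376**, 20170191 (2018); arXiv:1709.09653.

[7] J. Daniels, S. Eskin, T. Fahrendholz, and A. Scheel, arXiv:2610.15201.

[8] S. S. Mao, J. R. de Bruyn, and S. W. Morris, arXiv:patt-sol/9503002; S. S. Mao, J. R. de Bruyn, Z. A. Daya, and S. W. Morris, Phys. Rev. E **54**, R1048 (1996).

[9] H. J. Hilhorst and J. M. J. van Leeuwen, Phys. Rev. Lett. **47**, 1188 (1981); F. Iglói, I. Peschel, and L. Turban, Adv. Phys. **42**, 683 (1993).

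[10] D. J. Hill, arXiv:2405.16927, and references therein.

[11] Z. A. Daya, S. W. Morris, and J. R. de Bruyn, Phys. Rev. E **55**, 2682 (1997); arXiv:patt-sol/9607001.

[12] A. Brown, P. R. Halmos, and A. L. Shields, Acta Sci. Math. (Szeged) **26**, 125 (1965).

[13] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981), Chaps. 3 and 4.
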